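\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bC}{\mathbb C}
\newcommand{\oY}{\overline Y}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\va}{\mathbf a}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Proj}{Proj}

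\title{Moduli of weighted stable marked del Pezzo surfaces of degree two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{moduli space, stable pair, wall crossing, del Pezzo surface, plane quartic, bitangent}
\subjclass{Primary 14J10; Secondary 14J26, 14L24, 14H50}

\begin{document}

\begin{abstract}
Let $Y(E_7)$ be the moduli space of pairs $(S,B)$, where $S$ is a marked del Pezzo surface of degree $2$ and $B$ is the sum of its $56$ lines. For every weight $\frac1{28}<c\le1$ we identify the compactification of $Y(E_7)$ by KSBA stable pairs $(S,cB)$. It is the normalized closure of $Y(E_7)$ in an explicit product of GIT quotients of plane quartics with labeled bitangents. We show that the interval $(\frac1{28},1)$ contains exactly nineteen walls, and we list them. For $c=1$ this is the first case not covered by the construction of Hacking, Keel, and Tevelev. We also describe the components of the stable surfaces in terms of arrangements of plane curves, and prove a corresponding description in degree $1$.
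\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The moduli space $Y(E_n)$ of marked del Pezzo surfaces $S$ of degree $9-n$ has positive dimension in four cases, $n=5,6,7,8$. Each surface carries a natural divisor, the labeled sum $B$ of its lines. One can therefore compactify $Y(E_n)$ by Koll\'ar--Shepherd-Barron--Alexeev (KSBA) stable pairs $(S,cB)$, for any $c\le1$ such that $K_S+cB$ is ample. By \cite{ABIP,MZ}, the result changes at only finitely many values of $c$.

The cases $n=5,6$ are understood. Hacking, Keel, and Tevelev constructed the weight $1$ spaces and their universal families \cite{HKT}. Starting from these families, Schock found all of the walls, one in degree $4$ and five in degree $3$, and all of the stable surfaces \cite{Sch}. In this paper we treat $n=7$. Here \cite{HKT} gives the log canonical compactification of $Y(E_7)$ but no family of stable pairs, so a different method is needed.

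Let $Y_\times\subset Y(E_7)$ be the dense open set where $B$ has normal crossings. For $\frac1{28}<c\le1$, let $\oY_c$ be the normalization of the closure of $Y_\times$ in the coarse moduli space of marked stable pairs of weight $c$. We call $c_0\in(\frac1{28},1)$ a \emph{wall} if the stable model of some one-parameter degeneration is not constant for $c$ near $c_0$. As in \cite{Sch}, these are the weights at which the universal family changes.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro-walls}
The moduli space of weighted stable marked del Pezzo surfaces of degree $2$ has exactly nineteen walls in $(\frac1{28},1)$:
\begin{equation}\label{eq:walls}
\tfrac1{21},\ \tfrac1{18},\ \tfrac1{16},\ \tfrac1{15},\ \tfrac1{14},\ \tfrac1{12},\ \tfrac1{10},\ \tfrac19,\ \tfrac18,\ \tfrac17,\ \tfrac16,\ \tfrac15,\ \tfrac14,\ \tfrac27,\ \tfrac13,\ \tfrac25,\ \tfrac12,\ \tfrac23,\ \tfrac34 .
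\end{equation}
\end{theorem}

To describe the moduli spaces, recall that $S$ is a double cover of $\bP^2$ branched over a smooth quartic $C$. The divisor $B$ is the preimage of the sum $L=L_1+\dots+L_{28}$ of the bitangents, so $K_S+cB$ is the pullback of $K_{\bP^2}+D_c$, where
\[
D_c=\tfrac12C+cL.
\]
Let $\cH\subset\bP^{14}\times(\check\bP^2)^{28}$ be the closure of the set of tuples $(C;L_1,\dots,L_{28})$ coming from marked surfaces. A positive vector $\va=(a_0,\dots,a_{28})$ defines a linearization, and hence a GIT quotient $M(\va)=\cH/\!/_{\va}\mathrm{SL}_3$. We call $\va$ \emph{general} if every semistable point is stable. Put
\[
\Pi_c=\Bigl\{\va\in\bQ_{>0}^{29}\ \Big|\ a_0<\tfrac12,\quad a_1,\dots,a_{28}<c,\quad 4a_0+a_1+\dots+a_{28}=3\Bigr\}.
\]

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro-moduli}
For $\frac1{28}<c\le1$, the space $\oY_c$ is the normalization of the closure of $Y_\times$ in the product of the finitely many quotients $M(\va)$ with $\va\in\Pi_c$ general. The wall-crossing morphisms are induced by projections. The morphism $\oY_1\to\oY_c$ is an isomorphism if and only if $c>\frac12$.
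\end{theorem}

The stable surfaces are read off from the same data. The quotient of a stable limit by the Geiser involution has one component for each limit in $\cH$ of the degenerating family that is stable for some $\va\in\Pi_c$. This component is the log canonical model of the corresponding plane pair (Theorem \ref{thm:components}). The possible limits are described in Section \ref{sec:limits}. In Appendix \ref{sec:deg1} we describe the components of stable marked del Pezzo surfaces of degree $1$ in a similar way, with the quadric cone in place of the plane.

\begin{remark}
Two features of the cubic case fail in degree $2$. First, for $c>\frac12$ the rational map $Y(E_7)\dashrightarrow\oY_c$ is not a morphism, so the weight $1$ space is not obtained by modifying only the boundary of $Y(E_7)$. Second, the family at a wall can differ from the families on both sides of it, and the family also changes at the endpoint $c=1$ (Example \ref{ex:flip}).
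\end{remark}

\begin{remark}
We do not determine which of the sixteen walls below $\frac12$ change the moduli space as well as the family. In degree $1$ we do not compute the walls.
\end{remark}

Besides \cite{HKT,Sch}, the following works are closest to ours.
\begin{itemize}
\item For cubic surfaces, the minimal weight is treated in \cite{GKS}, and certain nonconstant weights in \cite{Kim}. Plane quartics without their bitangents are compactified by stable pairs in \cite{Has,Hac}. Degree $1$ surfaces with a different boundary are treated in \cite{AB}.
\item Keel and Tevelev index the components of a stable limit of hyperplane arrangements by lattices in a Bruhat--Tits building \cite{KT}. Alexeev describes the weighted case by matroid polytopes and GIT \cite{Ale}. These results are the model for Theorem \ref{thm:components} and Proposition \ref{prop:sub}. We have to accommodate the quartic, for which there is no matroid.
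\item Limits of bitangents to mildly singular quartics are computed in \cite{CS}. We need all limits, and most of the walls come from nonreduced quartics.
\end{itemize}

\subsection{Outline}
The proof has three steps.
\begin{enumerate}
\item We show that every component of a stable limit comes from a point of $\cH$ (Section \ref{sec:stable}). The reason is that a curve of degree at least $2$ has coefficient at most $1$ in any limit of $D_c$.
\item We attach to each point of $\cH$ a threshold $\tau$, given by a Newton polygon formula (Section \ref{sec:flags}). We compute its values using the $E_7$ lattice (Section \ref{sec:limits}).
\item We relate $\tau$ to GIT stability (Section \ref{sec:moduli}). We then show that the walls are exactly the values of $\tau$, and identify the moduli spaces (Section \ref{sec:proof}).
\end{enumerate}

We work over $\bC$, with rational weights. For pairs and their moduli we follow \cite{Kol13,Kol23}; the prefix ``sub'' allows negative coefficients. Inversion of adjunction is used in the form proved in \cite{Kaw}. For del Pezzo surfaces we refer to \cite[Chapter 8]{Dol}.

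\section{Stable limits and plane limits}\label{sec:stable}

\subsection{Models}
An \emph{arc} is a germ $(T,0)$ of a smooth curve, with parameter $t$, together with a morphism $T\setminus0\to Y_\times$. We make finite base changes freely. Let $\cS_c\to T$ be the stable model of weight $c$. It is unique and commutes with base change, so the Geiser involution $\iota$ acts on it. The invariant function $t$ vanishes to order one on each component of the special fiber. Hence $\cX_c=\cS_c/\iota$ has reduced special fiber, and the quotient map does not ramify along it. Let $\cD_c$ and $\cL$ denote the closures of $D_c$ and $L$ in any model. Then $(\cX_c,\cD_c)$ is the stable model of $(\bP^2,D_c)$: the pair $(\cX_c,\cD_c+\cX_{c,0})$ is lc and $K+\cD_c$ is ample. Conversely, $\cS_c$ is the normalization of $\cX_c$ in the function field of the family of surfaces $S$. So it suffices to study $\cX_c$. In this section we fix $c$ and drop it from the notation.

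A \emph{plane model} of an arc is a trivialization of its family of planes over $T\setminus0$, extended to $\cP=\bP^2\times T$. The limits of $C$ and the $L_i$ in the special fiber $\cP_0$ form a point of $\cH$, called a \emph{plane limit} of the arc. We identify two plane models if they define the same valuation $\lambda=\operatorname{ord}_{\cP_0}$. Plane models are thus the rational points of the building of $\mathrm{PGL}_3$. Every point of $\cH$ is a plane limit of some arc.

We use the weight function of \cite{MN}. Let $d$ be sufficiently divisible, let $s$ be a nonzero section of $d(K+D)$ on the generic fiber, and let $\nu$ be a divisorial valuation with $\nu(t)>0$. On any normal model $\mathcal Y$ where $K+\cD$ is $\bQ$-Cartier, put
\begin{equation}\label{eq:wt}
\wt_\nu(s)=A_{\mathcal Y}(\nu)+\tfrac1d\,\nu(\dv_{\mathcal Y}s),
\end{equation}
where $A_{\mathcal Y}$ is the log discrepancy for $(\mathcal Y,\cD+\mathcal Y_0)$. This is the log discrepancy of $\nu$ for $(\mathcal Y,\cD+\mathcal Y_0-\frac1d\dv s)$. These sub-pairs are crepant to one another, so $\wt_\nu(s)$ does not depend on $\mathcal Y$.

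Let $\Lambda_d=H^0(\cX,d(K+\cD))$. Taking $\mathcal Y=\cX$ gives three facts. Elements of $\Lambda_d$ have $\wt_\nu\ge0$ for all $\nu$. A section lies in $\Lambda_d$ as soon as $\wt_\nu\ge0$ for the components $\nu$ of $\cX_0$. Finally, $A_\cX(\nu)=0$ if and only if $\wt_\nu(s)=0$ for some $s\in\Lambda_d$; we then call $\nu$ an \emph{lc place} of $\cX$.

\begin{lemma}\label{lem:retract}
Let $\nu$ be an lc place of $\cX$. After a base change, there is a plane model $\cP$, with valuation $\lambda$, such that one of the following holds.
\begin{enumerate}
\item $\nu=\lambda$.
\item The limit quartic is twice a smooth conic, this conic is the center of $\nu$ on $\cP$, $A_\cP(\nu)=0$, and $\lambda$ is an lc place of $\cX$.
\end{enumerate}
If $\nu$ is a component of $\cX_0$, then (1) holds.
\end{lemma}

\begin{proof}
After a base change, $\nu(t)=1$. Fix a linear form $x_0$ on the generic fiber. The linear forms $x$ with $\nu(x/x_0)\ge0$ form a lattice, because $x\mapsto\nu(x/x_0)$ extends to a norm over the complete field $\bC((t))$. A basis of this lattice defines a plane model $\cP$. By construction, the center $Z\subset\cP_0$ of $\nu$ lies in no line. If $Z=\cP_0$, then $\nu=\lambda$.

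Otherwise $Z$ is a curve of degree at least $2$. Its coefficient in the limit of $D$ is at most $1$, with equality only if the limit quartic is $2Z$. By inversion of adjunction $A_\cP(\nu)\ge0$, with equality only in that case. Choose $s\in\Lambda_d$ with $\wt_\nu(s)=0$. Since $\wt_\lambda(s)\ge0$, the divisor $\dv_\cP s$ is effective. So \eqref{eq:wt} forces $A_\cP(\nu)=0$ and $Z\not\subset\dv_\cP s$. In particular $\wt_\lambda(s)=0$, and (2) holds.

In case (2), every ratio $s'/s$ with $s'\in\Lambda_d$ is regular at the generic point of $Z$, so its residue at $\nu$ lies in $\bC(Z)$. If $\nu$ were a component of $\cX_0$, then by ampleness these residues would generate a field of transcendence degree $2$.
\end{proof}

\subsection{Log canonical models of plane pairs}
Let $D_0$ be an effective $\bQ$-divisor on $\bP^2$, not necessarily lc. Let $R_d\subset H^0(d(K+D_0))$ consist of $0$ and the sections $s$ for which $(\bP^2,D_0-\frac1d\dv s)$ is sub-lc. These are the sections that have at most logarithmic poles, as pluricanonical forms, along every divisor over $\bP^2$.

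For a normal modification $Z\to\bP^2$, the \emph{truncated pullback} $\Delta_Z$ is obtained from the crepant pullback of $D_0$ by replacing each coefficient with the nearest number in $[0,1]$. If $(Z,\Delta_Z)$ is lc, for instance if $Z$ is a log resolution, then $R_d=H^0(d(K_Z+\Delta_Z))$.

\begin{definition}
We say that $D_0$ is of \emph{general type} if $K_Z+\Delta_Z$ is big for such a $Z$. The \emph{log canonical model} $(X,\Delta_X)$ of $(\bP^2,D_0)$ is then that of $(Z,\Delta_Z)$, so $X=\Proj\bigoplus R_d$.
\end{definition}

The divisor $D_0$ is of general type if and only if $(\bP^2,D_0-G)$ is sub-klt for some effective $G\sim_\bQ K+D_0$ of positive degree. Indeed, a big $K_Z+\Delta_Z$ has an effective representative whose support contains $\Supp\Delta_Z$. Conversely, one may replace $G$ with $(1-\epsilon)G+\epsilon G'$ for a general $G'$ of the same degree.

The next lemma is an algebraic version of the $L^{2/m}$ extension theorem of Berndtsson and P\u aun \cite[Theorem 0.3]{BP}, and the iteration in its proof is theirs.

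\begin{lemma}\label{lem:extend}
Let $\cP$ be a plane model and $D_0=\cD|_{\cP_0}$. If $(\bP^2,D_0-\frac1d\dv s_0)$ is sub-klt, then $s_0$ is the restriction of an element of $\Lambda_d$.
\end{lemma}

\begin{proof}
Let $s$ be any extension of $s_0$ to $\cP$, and put $\Theta=\cD+(1-\frac1d)\dv s$. Take a log resolution $g\colon\cW\to\cP$, let $W$ be the strict transform of $\cP_0$, and write
\[
K_\cW+W+\Theta_\cW=g^*(K_\cP+\cP_0+\Theta),\qquad N=g^*d(K_\cP+\cD)-\lfloor\Theta_\cW\rfloor .
\]
Then $N-W\sim_\bQ K_\cW+\{\Theta_\cW\}$. By Koll\'ar's theorem \cite[10.15]{Kol95}, the higher direct images on $T$ of such a line bundle are torsion free. Hence $H^0(\cW,N)\to H^0(W,N|_W)$ is surjective.

The sub-klt hypothesis says that $s_0$ is a section of $N|_W$. So $s_0$ has an extension $s'$ with $g^*\dv s'\ge\lfloor\Theta_\cW\rfloor$. Then $(\cP,\cP_0+\Theta-\dv s')$ is sub-lc, which by \eqref{eq:wt} means that
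\[
\wt_\nu(s')\ge(1-\tfrac1d)\wt_\nu(s)\quad\text{for all }\nu .
\]
For the finitely many components $\nu$ of $\cX_0$, these weights lie in $\frac1d\mathbb Z$. After finitely many repetitions they are all nonnegative.
\end{proof}

\begin{theorem}\label{thm:components}
The components of $\cX_0$ are exactly the valuations of those plane models $\cP$ for which $D_0$ is of general type. The normalization of such a component, with its different, is the log canonical model of $(\bP^2,D_0)$. Moreover
\[
\cX=\Proj\bigoplus_d\ \bigcap_{\cP}H^0(\cP,d(K+\cD)),
\]
where the intersection is over these plane models.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:retract}, every component comes from a plane model. Fix a plane model with valuation $\lambda$. By adjunction, restriction to $\cP_0$ maps $\Lambda_d$ into $R_d$. Let $R'\subset R=\bigoplus R_d$ be the image ring. If $\lambda$ is an lc place of $\cX$, then $\Proj R'$ is its center on $\cX$. So if $\lambda$ is a component, then $D_0$ is of general type.

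Conversely, suppose that $D_0$ is of general type, and choose $s_0\in R$ satisfying the sub-klt condition. Every nonzero homogeneous element of $s_0R$ also satisfies it, so $s_0R\subset R'$ by Lemma \ref{lem:extend}. Thus $\lambda$ is an lc place, and $R$ is a finite $R'$-module with the same fraction field. Therefore the center of $\lambda$ is a component of $\cX_0$, with normalization $\Proj R$. The different and $\Delta_X$ agree, since each is $\frac1d$ times the polar divisor of a general form in $R'_d$. The last formula follows from the description of $\Lambda_d$ by weights.
\end{proof}

If the limit quartic has equation $F=0$, the corresponding part of $\cS_0$ is obtained by adjoining $\sqrt F$. After normalization it is a double cover of $X$ when $F$ is not a square, and two copies of $X$ when $F$ is a square.

\section{Flags and thresholds}\label{sec:flags}

Fix $\xi=(C;L_1,\dots,L_{28})\in\cH$, with $C=(F=0)$. We call the $L_i$ the \emph{limit lines}, and write $D(\va)=a_0C+\sum a_iL_i$.

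For a flag $p\in\ell$, choose coordinates with $\ell=(y=0)$ and $p=(x=y=0)$. For $0\le r\le1$, let $v_r$ be the monomial valuation that gives $(y,x,z)$ the weights $(1,r,0)$. Thus $v_0=\operatorname{ord}_\ell$ and $v_1=\mult_p$. The log discrepancy of $v_r$ on $\bP^2$ is $A(v_r)=1+r$. For $0<r<1$, we call $v_r$ an \emph{edge} if at least two monomials of $F$ have minimal weight.

Let $\cV(\xi)$ be the finite set consisting of $\operatorname{ord}_\ell$ for the lines $\ell\subset\Supp(C+L)$, of $\mult_p$ for the singular points $p$ of $\Supp(C+L)$, and of the edges centered at these points.

\begin{lemma}\label{lem:newton}
Let $\va\ge0$ with $a_0\le\frac12$.
\begin{enumerate}
\item $(\bP^2,D(\va))$ is lc if and only if $v(D(\va))\le A(v)$ for all $v\in\cV(\xi)$. If $a_0<\frac12$, it is klt if and only if these inequalities are strict.
\item Suppose that $D(\va)$ is of general type, with log canonical model $(X,\Delta_X)$. Every divisor on $X$ that is exceptional over $\bP^2$ comes from $\cV(\xi)$ and has coefficient $1$ in $\Delta_X$.
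\end{enumerate}
\end{lemma}

\begin{proof}
Blow up the singular points $p$ of $\Supp(C+L)$. Over each point $[\ell]$ of an exceptional curve, make the toric modification given by the edges of the flag $(p,\ell)$. Call the result $\hat Z$. Let $C'$ be the strict transform of the part of $C$ without line components. Let $\Delta$ be the sum of $\frac12C'$, the exceptional curves, and the strict transforms of the lines in $\Supp(C+L)$.

We claim that $(\hat Z,\Delta)$ is lc. This is clear away from the exceptional curves. A torus fixed point over $[\ell]$ corresponds to an interval of values of $r$ containing no edge. The initial form of $F$ is then a monomial, so $C'$ misses the point, and near it $\Delta$ is part of the toric boundary. Any other point over $[\ell]$ is a smooth point of $\hat Z$ lying on the divisor $E$ of an edge $r=i/j$. It corresponds to a binomial $y^iz^{j-i}-\kappa x^j$ of degree $j\ge2$. This binomial divides the initial form of $F$ at most twice, so $C'$ meets $E$ there with multiplicity at most $2$. The claim follows by inversion of adjunction, and it implies (1).

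The claim also shows that $X$ is a contraction of $\hat Z$. Let $\pi\colon Z\to\bP^2$ extract exactly the exceptional divisors that survive on $X$. The map $g\colon Z\dashrightarrow X$ of normal surfaces extracts no divisor, so it is a morphism. Now $K_Z+\Delta_Z$ is the sum of $g^*(K_X+\Delta_X)$ and an effective $g$-exceptional divisor, so it is positive on each $\pi$-exceptional curve. By the negativity lemma, $\pi^*(K+D(\va))-(K_Z+\Delta_Z)$ is effective and contains every $\pi$-exceptional curve. Hence the coefficients of these curves were truncated to $1$.
\end{proof}

For a flag $(p,\ell)$, we count limit lines with multiplicity as follows:
\[
m=\#\{i\mid L_i=\ell\},\qquad k=\#\{i\mid p\in L_i\ne\ell\},\qquad n=\#\{i\mid p\notin L_i\}.
\]
Suppose that $G\ge0$ has degree $28c-1$ and that $(\bP^2,D_c-G)$ is sub-lc. Then $v_r(D_c)-A(v_r)\le v_r(G)\le28c-1$. The inequality between the outer terms can be rewritten as
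\begin{equation}\label{eq:tau}
\tfrac12v_r(C)-r\ \le\ c\,\bigl(n+k(1-r)\bigr).
\end{equation}

\begin{definition}
The \emph{threshold} $\tau(\xi)\in[0,\infty]$ is the least $c\ge0$ such that \eqref{eq:tau} holds for all flags and all $r\in[0,1]$.
\end{definition}

Both sides of \eqref{eq:tau} are affine in $r$ between consecutive edges, so it suffices to test the edges and $r=0,1$. If $D_c$ is of general type, then all of the inequalities \eqref{eq:tau} are strict, and $\tau(\xi)<c$.

\section{Limits of bitangents}\label{sec:limits}

In this section we compute $\tau$ on all of $\cH$. Write $\xi$ as the limit of a holomorphic family $F_t$ of smooth quartics, and let $S_t$ be the surface $w^2=F_t$. The restriction of $F$ to a limit line is a square, possibly zero. Each line $E\subset S_t$ converges to a smooth curve in $S_0$ that maps isomorphically onto a limit line. If the limits of $E$ and $E'$ are distinct and meet at a smooth point of $S_0$, then $E\cdot E'\ge1$.

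We use the following standard facts. The vectors $e=E+\frac12K$ are the $56$ minuscule weights of $E_7$, with positive definite pairing $(e,e')=\frac12-E\cdot E'$. We have $E\cdot E'+E\cdot\iota E'=1$. At most seven lines are pairwise disjoint. If $E\cdot E'=1$, then exactly ten lines meet both $E$ and $E'$ once.

\subsection{Simple singularities}
There are two conjugacy classes of $A_5$ in $E_7$. We write $A_5'$ for the one contained in an $A_7$, and $A_5''$ for the other.

\begin{lemma}\label{lem:ade}
\begin{enumerate}
\item A limit line $\ell\not\subset C$ through a smooth point of $C$ is tangent there, and has $m\le7$.
\item At a simple singularity $p$ of $C$, the number $n$ is as follows. Where $k$ is listed, $\ell$ is the multiple line of the tangent cone.
\[
\begin{array}{c|cccccccc}
 &A_1&A_2&A_{j-1}\subset A_7,\ j\ge4&A_5''&D_4&D_5&E_6&D_6,E_7\\ \hline
n&16&10&\binom{8-j}2&0&4&2&1&0\\
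k&&&j(8-j)&18&&\ge10&0&
\end{array}
\]
An $A_5$ point has type $A_5''$ if and only if $\ell\subset C$.
\item If a limit line $\ell\not\subset C$ meets $C$ only at a node, then $m\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The line is tangent because $F|_\ell$ is a square. The two curves over $\ell$ meet at a smooth point of $S_0$. So if $E\ne E'$ converge to the same one of these curves, then $E\cdot\iota E'\ge1$, and hence $E\cdot E'=0$.

(2) Let $R\subset E_7$ be the lattice of vanishing cycles at $p$. If the limit $\Gamma$ of $E$ misses the singular point, then $e\perp R$. Otherwise, a local simultaneous resolution shows that the class of $e$ in $R^*/R$ is the class of $\Gamma$ in the local class group. This class is nonzero, because a smooth curve through a singular point is not Cartier. Thus $2n$ is the number of weights orthogonal to $R$.

For $A_7$, the weights are $\pm(\epsilon_i+\epsilon_{i'})$ with $1\le i<i'\le8$. In the other cases, the branching rules are
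\begin{gather*}
A_5''\colon\ 3(\mathbf6+\overline{\mathbf6})+\mathbf{20},\qquad
D_4\colon\ 2(\mathbf8_v+\mathbf8_s+\mathbf8_c)+8\cdot\mathbf1,\qquad
D_6\colon\ 2\cdot\mathbf{12}+\mathbf{32},\\
D_5\colon\ 2\cdot\mathbf{10}+\mathbf{16}+\overline{\mathbf{16}}+4\cdot\mathbf1,\qquad
E_6\colon\ \mathbf{27}+\overline{\mathbf{27}}+2\cdot\mathbf1 .
\end{gather*}
This gives $n$.

At a point $u_1u_2=x^j$ with $j\ge4$, a curve over a line other than $\ell$ has class $\pm1$ in $\mathbb Z/j$. A curve over $\ell$ has class $\pm2$ if $\ell\not\subset C$, and class $j/2$ if $\ell\subset C$. This gives $k$ and distinguishes the two types of $A_5$. For $D_5$, the two curves over a given line have opposite classes, so $m\le16$. For $E_6$, a line through $p$ other than $\ell$ has contact of order $3$ with $C$, so it is not a limit line.

(3) The quartic is reduced, since a nonreduced quartic with a node is a union of lines. Let $\Gamma$ be a curve over $\ell$ in the minimal resolution of $S_0$, and let $\alpha$ be the $(-2)$-curve over the node. A line converging to $\Gamma$ has class $\Gamma+i\alpha$. The equation $(\Gamma+i\alpha)^2=-1$ has at most two solutions $i$.
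\end{proof}

\subsection{Nonreduced quartics}
The first case is classical. We include a proof that allows multiple points.

\begin{lemma}\label{lem:conic}
Let $F=Q^2$ with $Q$ smooth. There is a divisor $p_1+\dots+p_8$ on the conic such that the limit lines are the $28$ chords $p_ip_j$, where the chord is the tangent line if $p_i=p_j$. Every effective divisor of degree $8$ occurs.
\end{lemma}

\begin{proof}
By the inverse function theorem, $F_t=Q_t^2+s(t)G_t$, where $s(0)=0$ and $Q\nmid G_0$. Every such $G_0$ occurs. Consider the scheme of pairs $(\ell,h)$, with $h\in H^0(\ell,\cO(2))$, such that $2Q_th+sh^2=G_t$ on $\ell$. It is cut out by five equations in a smooth fivefold.

For $t=0$ it is the scheme of degree $2$ subdivisors of $Q\cap G_0$. This scheme is finite, hence flat as $G_0$ varies, so its cycle is the sum of the $28$ chords. For the same reason the scheme is flat over $t$ near these points. For $t\ne0$ the nearby solutions give lines $w=Q_t+sh$ on $S_t$. The scheme of lines on $S_t$ is reduced, so we obtain $28$ distinct bitangents.
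\end{proof}

\begin{lemma}\label{lem:doubleline}
Let $F=z^2q$, where $q$ is a reduced conic that is smooth along $z=0$ and not divisible by $z$. Let $N$ be the number of limit lines other than $z=0$. If $z=0$ is transversal to $q$, then $N=12$. If it is tangent, then $N\le7$.
\end{lemma}

\begin{proof}
These $N$ lines are tangent to $q$ if $q$ is smooth, and pass through its node otherwise. In the transversal case, letting $z\mapsto tz$ gives a limit in $\cH$ of the form $z^2xy$ with the same $N$. By Lemma \ref{lem:ade}(2), twelve limit lines pass through its node.

In the tangent case, the affine part of $S_0$ is the smooth surface $w^2=x^2-y$. The curves over the tangent lines are $w=\pm(x-\kappa)$. Any curve with the sign $+$ meets any curve with the sign $-$. So the $N$ lines whose limits have the sign $+$ are pairwise disjoint.
\end{proof}

\begin{lemma}\label{lem:twolines}
Let $F=x^2y^2$. The number of limit lines missing the point $x=y=0$ is either $0$ or a product $ab$, where $1\le a,b\le7$ and $\frac1a+\frac1b\ge\frac12$.
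\end{lemma}

\begin{proof}
The lines in question are the limits of the bitangents $z=\alpha x+\beta y$ for which $\alpha,\beta$ remain bounded.

We first count them. Work on a large polydisc in the chart $y=1$. By the Morse lemma with parameters,
\[
F_t=\tilde x^2+f_t(z),\qquad \tilde x=x+O(t).
\]
The Taylor coefficients of $f_t$ in $t$ are polynomials in $z$. For $t\ne0$ the quartic is smooth, so the zeros of $f_t$ are simple. Write $f_t=t^\gamma(f(z)+O(t))$, where $\gamma\ge1$ and $f\ne0$ is a polynomial, of degree $a$. On the line $z=\alpha x+\beta$, the function $F_t$ has one critical point near $x=0$. It lies at $\tilde x=O(t^\gamma)$, and the critical value is $t^\gamma(f(\beta)+O(t))$. In the same way, the chart $x=1$ gives a critical value $t^{\gamma'}(g(\alpha)+O(t))$, where $g\ne0$ has degree $b$.

The line is a bitangent exactly when both critical values vanish. For $t\ne0$ the solutions are simple, since the two points of contact are distinct. So there are $ab$ solutions. We may assume that $ab>0$.

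Next we compute intersection numbers. Lift each of these bitangents to the line $E$ on which $w\to xy$. In the first chart, $S_t$ is given by $uu'=f_t(z)$, where $u=\frac12(w+\tilde x)$ and $u'=2(w-\tilde x)$. On $E$ the function $u=x+O(t)$ is a coordinate, so $E$ is a graph
\[
z=\zeta_E(u),\qquad u'=f_t(\zeta_E(u))/u .
\]
Hence $i(E):=\zeta_E(0)$ is one of the $a$ zeros of $f_t$. Define $j(E)$ similarly in the second chart.

Let $E\ne E'$. At a point with $u\ne0$, their intersection multiplicity is the order of vanishing of $\zeta_E-\zeta_{E'}$. At $u=0$, this function vanishes exactly when $i(E)=i(E')$. In that case $(u,u')$ are local coordinates on $S_t$, so the intersection multiplicity is one less than the order of vanishing.

Let $l=(\alpha-\alpha')x+(\beta-\beta')y$, and choose a circle $|x/y|=\rho$ that avoids the limit of the zero of $l$. Near this circle, on the sheet $w\approx x$, the map $(x,z)\mapsto(u,z)$ tends to the identity together with its derivatives. So $\zeta_E-\zeta_{E'}=(1+o(1))\,l(x,1)$ on the circle, and these two functions have the same number of zeros inside it. The same holds outside the circle, in the second chart. Since $l$ has exactly one zero,
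\[
E\cdot E'+\delta_{i(E),i(E')}+\delta_{j(E),j(E')}=1 .
\]

It follows that $E\mapsto(i(E),j(E))$ is injective, so the lines form an $a\times b$ array. Two of them are disjoint if they share a row or a column, and they meet once otherwise. Thus $a,b\le7$. Finally,
\[
0\le\Bigl|\sum e\Bigr|^2=\tfrac{ab}2\bigl(3+(a+b-2)-(a-1)(b-1)\bigr)=\tfrac{ab}2(2a+2b-ab).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:quadruple}
Let $F=z^4$. Group the limit lines other than $z=0$ into parallel classes, of sizes $N_1\ge\dots\ge N_s$. If $s=2$, then $N_2\le10$. If $s\ge3$, then $(N_1,\dots,N_s)$ is one of
\[
(N_1,1,1),\qquad (N_1,2,1)\text{ with }N_1\le5,\qquad(3,3,1),\qquad(2,2,2),\qquad(1,1,1,1).
\]
\end{lemma}

\begin{proof}
Lift the bitangents to the lines that converge to the sheet $w=z^2$. Lines in different classes meet once. If $s=2$ and $N_1\ge8$, then two lines of the first class meet, so $N_2\le10$. If $N_1\le7$, this bound is clear.

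Let $\sigma=\sum N_i/(N_i+1)$. Take the sum of the vectors $e$, giving those of the $i$th class the coefficient $1/(N_i+1)$. Its squared length is at most
\[
\sum_i\frac{N_i^2+N_i}{(N_i+1)^2}-\frac{\sigma^2}2=\sigma-\frac{\sigma^2}2 .
\]
So $\sigma\le2$, which gives the list.
\end{proof}

\subsection{The thresholds}

\begin{proposition}\label{prop:table}
The threshold $\tau$ is given by Table \ref{tab:tau}. Its values in $(\frac1{28},1)$ are exactly the nineteen numbers \eqref{eq:walls}.
\end{proposition}

\begin{table}[htpb]
\centering
\caption{Thresholds, with the convention $1/0=\infty$. In the fifth row, $n_1,n_2$ are the values of $n$ at the two points $z=q=0$.}\label{tab:tau}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|}
\hline
Quartic&$\tau$\\ \hline\hline
reduced, at worst $A_1,A_2,A_3$ points&$\le1/28$\\
reduced, with $A_4$; $A_5''$; $A_5'$; $A_6$&$1/21$; $1/18$; $1/14$; $1/7$\\
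reduced, with $D_4$; $D_5$; $E_6$&$1/8$; $1/4$; $3/4$\\ \hline
$Q^2$, with largest multiplicity $j$ in $\sum p_i$&$1/(7(8-j))$\\
$z^2q$, transversal&$1/\min(12,2n_1,2n_2)$\\
$z^2q$, tangent&$1/N$\\
$x^2y^2$&$1/(ab)$\\
$z^4$, with $N=\sum N_i$&$\max(2/N,\,1/(N-N_1))$\\ \hline
all others&$\infty$\\ \hline
\end{tabular}
\end{table}

\begin{proof}
We maximize the ratio $\rho=(\frac12v_r(C)-r)/(n+k(1-r))$. Its numerator can be positive only if $\ell$ lies in the tangent cone of $C$ at $p$, or if $\mult_pC\ge3$.

\emph{Smooth points, nodes, and cusps.} Let $p$ be a smooth point, with tangent line $\ell$, so that $k=0$. If $\ell\not\subset C$, the numerator is at most $\frac14$ and $n\ge21$. If $\ell\subset C$, the maximum is at $r=0$, and $v_0$ also belongs to a flag at a singular point of $C$. At a node, the numerator is at most $\frac12$ and $n=16$. At a cusp, it is at most $\frac13$ and $n=10$. These bounds all give $\rho<\frac1{28}$.

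\emph{Points of type $A_{j-1}$ with $j\ge4$.} If $\ell\not\subset C$, then $v_r(C)=\min(2,4r)$. The maximum is at $r=\frac12$ and equals
\[
\frac1{2n+k}=\frac1{7(8-j)}.
\]
If $\ell\subset C$, then $j=4$ or $6$, and $v_r(C)=\min(2,1+jr/2)$. The maximum is at $r=2/j$ and equals $\frac1{28}$ or $\frac1{18}$, respectively.

\emph{Triple points of reduced quartics.} For $r=1$ we get $1/(2n)$. This is the maximum unless $\ell$ is a multiple line of the tangent cone, because otherwise $v_r(C)\le1+2r$. For the multiple line at a $D_5$ point, $v_r(C)\le2+r$ and $k\ge2$, so $\rho\le\frac14$. At an $E_6$ point, $v_r(C)=\min(3,4r)$ and the denominator is $1$, so the maximum is $\frac34$. The ranks of the simple singularities of a quartic add up to at most $7$, so this gives the first three rows. The types $A_7,D_6,E_7$ give $\infty$.

\emph{Cones that are not squares.} All limit lines pass through the vertex, so $\tau=\infty$. The only quartics that remain are those of Lemmas \ref{lem:conic}--\ref{lem:quadruple}.

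\emph{The case $Q^2$.} At a point of multiplicity $j$ in $\sum p_i$, we have $v_r(C)=\min(2,4r)$, $n=\binom{8-j}2$, and $k=j(8-j)$. The computation is the same as for $A_{j-1}$.

\emph{The case $z^2q$.} The valuation $\operatorname{ord}_{z=0}$ gives $1/N$. Flags at points outside $z=q=0$ give no more than this. At a transversal point $p_i$ of $z=q=0$, the line $z=0$ has $v_r(C)=2+r$, so its maximum is $\max(1/N,1/(2n_i))$. The other lines through $p_i$ have $v_r(C)\le1+2r$, so $\rho\le1/(2n_i)$. At a point of tangency, $n=N$. There $v_r(C)$ is $2+\min(1,2r)$ or $3r$, so the numerator is at most $1$.

\emph{The case $x^2y^2$.} At $x=y=0$ we have $n=ab$, and the numerator is at most $1$, with equality for $r=1$. At other points of $C$, with $\ell\subset C$, we have $\rho\le1/(n+k)\le1/(ab)$.

\emph{The case $z^4$.} There are no edges, and the values $r=0,1$ give the formula.

Together with Lemmas \ref{lem:doubleline}--\ref{lem:quadruple}, the table shows that every value of $\tau$ in $(\frac1{28},1)$ is one of the numbers \eqref{eq:walls}. It remains to realize them. Every quartic occurs in $\cH$. A cubic with a flex tangent gives $\frac1{18}$, and an $E_6$ quartic gives $\frac34$. Double conics with $j=5,6$ give $\frac1{21}$ and $\frac1{14}$. For the other values we use that $\cH$ is closed and invariant under $\mathrm{PGL}_3$.

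Take a double conic whose divisor has points of multiplicities $a$ and $b$, where $a+b\le8$. Let $z=0$ be the chord joining them. Under $z\mapsto tz$ the quartic tends to $x^2y^2$, and all other chords tend to lines through $x=y=0$. This gives $1/(ab)$ for $ab=2,3,\dots,10,12,15,16$.

Finally, take a double conic and a point $x=y=0$ not on it. Under $(x,y)\mapsto(tx,ty)$ the quartic tends to $z^4$, and the $N_i$ are the multiplicities of the chords through the point. Three concurrent simple chords give $(1,1,1)$. Doubling one endpoint of each of two of these chords gives $(2,2,1)$. The tangent lines at two triple points, together with a simple chord through their intersection, give $(3,3,1)$. The thresholds are $\frac23$, $\frac25$, and $\frac27$.
\end{proof}

\section{Moduli of weighted stable marked del Pezzo surfaces of degree 2}\label{sec:moduli}

We first relate thresholds to stability. Let $\va\in\Pi_1$. Since $\deg D(\va)=3$, the Hilbert--Mumford criterion says that $\xi$ is $\va$-semistable if and only if $v_r(D(\va))\le A(v_r)$ for all flags and all $r$. It is stable if and only if these inequalities are strict. By Lemma \ref{lem:newton}, semistable therefore means that $(\bP^2,D(\va))$ is lc, and stable means that it is klt.

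General weights are dense in $\Pi_1$. Indeed, as $\xi$ and $v\in\cV(\xi)$ vary, there are only finitely many equations $v(D(\va))=A(v)$. Such an equation holds on all of $\Pi_1$ only if $r=\frac12$, $v(C)=2$, and $v(L_i)=\frac12$ for all $i$. In that case $\mult_pD(\va)\ge3-2a_0>2$, so $\xi$ is unstable.

\begin{proposition}\label{prop:sub}
Let $\xi\in\cH$ and $\frac1{28}<c\le1$.
\begin{enumerate}
\item $\tau(\xi)\le c$ if and only if there is a vector $0\le\va\le(\frac12,c,\dots,c)$ such that $D(\va)$ has degree $3$ and $(\bP^2,D(\va))$ is lc. If $C$ is twice a smooth conic, one can take $a_0=\frac12$.
\item $D_c$ is of general type if and only if $\xi$ is $\va$-stable for some general $\va\in\Pi_c$.
\end{enumerate}
\end{proposition}

\begin{proof}
For both ``if'' statements, take $G=D_c-D(\va)$.

Let $\delta(c)$ be the largest degree of an lc divisor $D(\va)$ with $0\le\va\le(\frac12,c,\dots,c)$. After rescaling $\va$, and perturbing it in case (2), it suffices to prove that $\delta(c)\ge3$ in (1) and $\delta(c)>3$ in (2). By Lemma \ref{lem:newton} and linear programming duality, $\delta(c)$ is the minimum of
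\[
\Phi_c(\mu)=A(\mu)+\tfrac12\bigl(4-\mu(C)\bigr)_++c\sum_i\bigl(1-\mu(L_i)\bigr)_+
\]
over the formal nonnegative combinations $\mu$ of elements of $\cV(\xi)$.

A \emph{filtration} $\omega$ is a basis $(y,x,z)$ of the linear forms together with weights $\omega_0\ge\omega_1\ge\omega_2\ge0$. It has a flag $(p,\ell)$ as before. We let $\omega(G)$ be the least weight of a monomial in the equation of $G$, and put $A(\omega)=\omega_0+\omega_1+\omega_2$. Two filtrations can be diagonalized in a common basis. Adding their weights in this basis gives a filtration with $(\omega+\omega')(G)\ge\omega(G)+\omega'(G)$. So for each $\mu$ there is a filtration $\omega$ with $A(\omega)=A(\mu)$ and $\omega(G)\ge\mu(G)$ for all $G\ge0$. In particular, $\Phi_c(\omega)\le\Phi_c(\mu)$.

(1) Assume $\tau\le c$. We show that $\Phi_c(\omega)\ge3$ for every filtration. We may assume that $\omega_2<1$. Write $\omega=\omega_2\deg+(\omega_0-\omega_2)v_r$.

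Suppose first that $\omega_0\le1$. Then the positive parts in $\Phi_c$ can be omitted, and \eqref{eq:tau} gives
\[
\Phi_c(\omega)=2+28c-\bigl(\omega(D_c)-A(\omega)\bigr)\ge2+28c-\omega_0(28c-1)\ge3 .
\]

Now let $\omega_0>1$. We reduce to the previous case without increasing $\Phi_c$. Let $\omega'$ have weights $\min(\omega_i,1)$. Passing to $\omega'$ leaves the terms for the lines unchanged, and lowers $A$ by $\eta=(\omega_0-1)+(\omega_1-1)_+$. If some monomial of $F$ of least $\omega'$-weight is not divisible by $y^3$, then $\omega(C)-\omega'(C)\le2\eta$, so $\Phi_c(\omega')\le\Phi_c(\omega)$. The same conclusion holds if $\omega'(C)=4$.

In the remaining case, every monomial of least $\omega'$-weight is $y^3x$ or $y^3z$. Comparing weights shows that $F=\kappa y^3z+h(x,y)$. Since $\tau<\infty$, we have $y^3\nmid F$. So $h$ contains a monomial of degree at most $2$ in $y$. Its weight is at most that of $y^3x$, which forces $\kappa\ne0$. It also gives $v_r(C)\le2+2r=2A(v_r)$. Lines through $p$ other than $\ell$ have contact of order $3$ with $C$, so $k=0$. Now replace $\omega$ with $\omega_2\deg+(1-\omega_2)v_r$. The terms for the lines are unchanged. The first term drops by $(\omega_0-1)A(v_r)$, and the second rises by at most this amount. This proves that $\delta(c)\ge3$.

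For $F=Q^2$ we choose the weights directly, with $a_0=\frac12$. Let $p$ be a point of largest multiplicity $j$ in $\sum p_i$, with tangent line $\ell$. If $j\le4$, give every line the weight $\frac1{28}$. If $j\ge5$, give the lines other than $\ell$ the weight $\tau=1/(2n+k)$, and distribute the weight $n\tau$ equally among the $m\ge n$ copies of $\ell$. In both cases $\sum a_iL_i$ has degree $1$, and its restriction to the conic has coefficients at most $1$. So the pair is lc.

(2) Let $D_c$ be of general type, so that $\tau<c$. Suppose that $\Phi_c(\mu)=3$. By (1), $\Phi_{c'}(\mu)\ge3$ for $c'$ slightly less than $c$. Hence $\mu(L_i)\ge1$ for all $i$, and $A(\mu)+2-\frac12\mu(C)\le3$. Choose $G\ge0$ of degree $28c-1$ such that $(\bP^2,D_c-G)$ is sub-klt. The filtration $\omega$ attached to $\mu$ satisfies
\[
\omega(G)\ge\mu(G)>\mu(D_c)-A(\mu)\ge28c-1=\deg G .
\]
Thus $\omega_0>1$, and then $\omega_2<1$ because $A(\omega)\le3$. Since $\omega(L_i)\ge1$, all limit lines pass through $p$. The strict form of \eqref{eq:tau}, with $r=1$ and $n=0$, gives $\mult_pC\le1$.

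If $\omega_1<1$, then all $28$ limit lines equal $\ell$. The same argument then gives $\mult C\le1$ at every point of $\ell$, contradicting Lemma \ref{lem:ade}(1). So $\omega_1\ge1$. Since $\mult_pC\le1$, we have $\omega(C)\le\omega_0+3\omega_2$. Therefore
\[
\Phi_c(\omega)\ge2+\tfrac12\omega_0+\omega_1-\tfrac12\omega_2>3,
\]
a contradiction.
\end{proof}

We can now state the main theorem in full.

\begin{theorem}\label{thm:main}
Let $\frac1{28}<c\le c'\le1$.
\begin{enumerate}
\item The walls in $(\frac1{28},1)$ are exactly the nineteen numbers \eqref{eq:walls}.
\item $\oY_c$ is the normalization of the closure of $Y_\times$ in $\prod M(\va)$, where $\va$ ranges over the general weights in $\Pi_c$.
\item The induced morphism $\oY_{c'}\to\oY_c$ is an isomorphism if $[c,c')$ contains no wall other than $\frac23$ and $\frac34$. It is not an isomorphism if $[c,c')$ contains $\frac12$.
\item For any arc, the components of $\cS_{c,0}/\iota$ correspond bijectively to the plane models whose limits are stable for some $\va\in\Pi_c$. Their normalizations are the log canonical models of the pairs $(\bP^2,D_c)$ given by these limits.
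\end{enumerate}
\end{theorem}

\begin{example}\label{ex:flip}
For $m=1,2$ there is a point of $\cH$ with $F=z^4$ and the following four affine limit lines: a line $\ell$ of multiplicity $m$, a parallel line $\ell'$ of multiplicity $1$, and two lines of multiplicities $m$ and $1$ through a point $o\in\ell$.

To construct it, start with a double conic. For $m=1$, take eight simple points $p_i$, with $\ell=p_1p_7$ and $\ell'=p_2p_7$. For $m=2$, take the divisor $2p_1+p_2+2p_3+p_4+p_5+p_6$, with $\ell=p_1p_2$ and $\ell'$ the tangent line at $p_1$. Keep $\ell$, $p_3p_4$, and $p_5p_6$ concurrent at a point $o$ off the conic. Let $p_2$ tend to $p_1$, and rescale around $o$.

Let $\frac2{2m+1}<c\le\frac1m$, and blow up $\ell\cap\ell'$ and $o$. The truncated pullback is lc, and its log canonical divisor is
\[
\bigl((2m+2)c-2\bigr)H-\bigl((m+1)c-1\bigr)E_1-\bigl((2m+1)c-2\bigr)E_2 .
\]
This has degree $1-mc$ on $\ell$. The component is therefore $\mathrm{Bl}_2\bP^2$ for $c<\frac1m$, and $\bP^1\times\bP^1$ for $c=\frac1m$. So the families at $c=\frac12$ and at $c=1$ differ from those at slightly smaller weights. The case $m=1$ is the degeneration of five lines described in \cite[Section 1]{Ale}.
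\end{example}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Part (4) follows from Theorem \ref{thm:components} and Proposition \ref{prop:sub}(2). We treat the walls first, and then the moduli spaces.

\subsection{The walls}
As $c$ increases, a stable model can change in two ways: a new lc place appears, or a curve is contracted. The next two lemmas control these events.

\begin{lemma}\label{lem:places}
Let $\lambda$ be the valuation of a plane model with limit $\xi$. Then $\lambda$ is an lc place of $\cX_c$ if and only if $\tau(\xi)\le c$. If $\nu$ is related to $\lambda$ as in Lemma \ref{lem:retract}(2) for some weight, then $\nu$ is an lc place of $\cX_c$ whenever $\tau(\xi)\le c$.
\end{lemma}

\begin{proof}
If $\wt_\lambda(s)=0$ for some $s\in\Lambda_d$, then $s$ restricts to a nonzero element of $R_d$, so \eqref{eq:tau} holds.

Conversely, choose $\va$ as in Proposition \ref{prop:sub}(1), and choose $s$ with $\frac1d\dv_\cP s=\cD_c-\cD(\va)$. The weight function of $s$ is the log discrepancy function of $(\cP,\cP_0+\cD(\va))$. This pair is lc by inversion of adjunction. So $s\in\Lambda_d$, and $\wt_\lambda(s)=0$. In the last case of the lemma, take $a_0=\frac12$. Then $\dv_\cP s$ does not contain the conic, so $\wt_\nu(s)=A_\cP(\nu)=0$.
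\end{proof}

Intersection numbers on normal surfaces are understood in Mumford's sense.

\begin{lemma}\label{lem:noflip}
Let $D_c$ be of general type, with log canonical model $(X,\Delta_X)$. Let $L_X$ be the strict transform of the sum of those $L_i$ whose coefficient in $D_c$ is less than $1$. Let $\Gamma$ be a component of $L_X$, and suppose that at most one point of the normalization of $\Gamma$ maps to $\lfloor\Delta_X\rfloor$. Then $L_X\cdot\Gamma\ge0$.
\end{lemma}

\begin{proof}
Let $\bP^2\leftarrow Z\xrightarrow{g}X$ be as in the proof of Lemma \ref{lem:newton}. A curve contracted by $g$ is the strict transform of a plane curve and has negative square, so it meets a curve that is exceptional over $\bP^2$. By Lemma \ref{lem:newton}(2), its image lies on $\lfloor\Delta_X\rfloor$.

Let $\Gamma$ come from the line $\ell$, and suppose that $L_X\cdot\Gamma<0$. Then $\Gamma^2<0$, so the strict transform $\tilde\ell\subset Z$ has negative square. Hence $Z\to\bP^2$ has an exceptional curve over some point $p\in\ell$. By hypothesis, at every other point of $\ell$ the map $\bP^2\dashrightarrow X$ is a local isomorphism with image outside $\lfloor\Delta_X\rfloor$.

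Let $r>0$ be minimal such that $Z$ extracts the valuation $v_r$ of the flag $(p,\ell)$. If there is none, put $r=1$. Then $\Gamma^2\ge\tilde\ell^2\ge1-1/r$. So $r<1$, and $v_r$ is an edge. Moreover
\begin{equation}\label{eq:neg}
0>L_X\cdot\Gamma\ge n+m\Gamma^2\ge n-m(1/r-1).
\end{equation}
Since $K_X+\Delta_X$ is ample, there is an effective $G$ of degree $28c-1$, not containing $\ell$, such that $(\bP^2,D_c-G)$ is sub-lc. Then
\[
r(28c-1)\ge r\,(G\cdot\ell)_p\ge v_r(G)\ge v_r(D_c)-A(v_r).
\]
This says that $1-\frac12v_r(C)+c\,(nr-m(1-r))\ge0$. By \eqref{eq:neg}, we get $v_r(C)<2$.

The edge therefore joins two monomials $x^iy$ and $x^{i'}$ of $F(x,y,1)$. Here $i'$ is $2$ or $4$, because $F|_\ell$ is a square. The possibilities are
\[
(y,x^2),\ r=\tfrac12;\qquad(y,x^4),\ r=\tfrac14;\qquad(xy,x^4),\ r=\tfrac13 .
\]
In the first two cases $p$ is a smooth point of $C$, so $m\le7$ and $n\ge21$. In the third case $p$ is a node, so $m\le2$ and $n=16$. These bounds come from Lemma \ref{lem:ade}, and each contradicts \eqref{eq:neg}.
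\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $c_0$ be one of the numbers \eqref{eq:walls}. By Proposition \ref{prop:table}, some arc has a plane model $\lambda$ with threshold $c_0$. By Lemma \ref{lem:places}, $A_{\cX_c}(\lambda)$ is positive for $c<c_0$ and zero for $c\ge c_0$. If $\cX_c$ were constant near $c_0$, this function would be affine in $c$. So $c_0$ is a wall.

Now let $c_0\in(\frac1{28},1)$ be any other weight, and fix an arc. By finiteness of ample models \cite[Corollary 1.1.5]{BCHM}, the model $\cX_c$ changes only at a discrete set of rational weights. Let $\cX^-$ be the model for $c_0-\epsilon<c<c_0$. On $\cX^-$ the divisor $\cL$ is $\bQ$-Cartier, the pair of weight $c_0$ is lc, and $K+\cD_{c_0}$ is nef and big. By the base point free theorem, $K+\cD_{c_0}$ defines a crepant morphism $\cX^-\to\cX_{c_0}$.

Let $\nu$ be an lc place of $(\cX^-,\cD_{c_0}+\cX_0^-)$. Its center lies in the special fiber, because $c_0<1$. By Lemmas \ref{lem:retract} and \ref{lem:places}, the associated plane limit has $\tau\le c_0$. By Proposition \ref{prop:table}, in fact $\tau<c_0$. Then Lemma \ref{lem:places} shows that $\nu$ is also an lc place for slightly smaller weights, so $\nu(\cL)=0$. Thus $\cL$ contains no lc center, and the pair on $\cX^-$ remains lc for $c$ slightly greater than $c_0$.

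It remains to show that $K+\cD_{c_0}$ is ample on $\cX^-$, since then $\cX^-=\cX_c$ for all $c$ near $c_0$. If it is not ample, it has degree zero on a curve $\Gamma$ in the normalization $X$ of a component of $\cX_0^-$. Let $\Delta_X(c)$ be the different of weight $c$ on $X$. By Theorem \ref{thm:components}, for $c$ slightly less than $c_0$ the pair $(X,\Delta_X(c))$ is the log canonical model of a plane pair. Comparing derivatives in $c$ gives $\cL|_X=L_X$. Hence $L_X\cdot\Gamma<0$, so $\Gamma$ is a component of $L_X$ and $\Gamma^2<0$.

The coefficient $\gamma$ of $\Gamma$ in $\Delta_X(c_0)$ is less than $1$, because the pair remains lc beyond $c_0$. Therefore
\[
\bigl(K_X+\Delta_X(c_0)+(1-\gamma)\Gamma\bigr)\cdot\Gamma=(1-\gamma)\Gamma^2<0 .
\]
By adjunction, the left side is $-2$ plus the degree of a different on the normalization of $\Gamma$. This different is effective, and has coefficient at least $1$ at every point mapping to $\lfloor\Delta_X(c_0)\rfloor$. So there is at most one such point. This contradicts Lemma \ref{lem:noflip}, applied to a weight slightly less than $c_0$.
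\end{proof}

\subsection{The moduli spaces}
We use the following result of Meng and Zhuang \cite[Theorem 1.3]{MZ}. Suppose that a family of marked pairs over a normal variety is stable for all weights in a rational polytope. For two weights $\mathbf b\ge\mathbf b'$ in the polytope, there is then a birational reduction morphism from the normalized closure of the family in the moduli space of weight $\mathbf b$ to its normalized closure in that of weight $\mathbf b'$.

We also use that every point of a closure of $Y_\times$ is the limit of an arc, and that a finite birational morphism onto a normal variety is an isomorphism.

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Let $P(\mathbf b)$ be the normalized closure of $Y_\times$ in the moduli space of stable pairs, for the family $(\bP^2,D(\mathbf b))$. Take $\mathbf b=(\frac12,c,\dots,c)$. A stable pair has finitely many automorphisms, so $\cS_{c,0}$ determines $\cX_{c,0}=\cS_{c,0}/\iota$ up to finitely many choices. The closure of $Y_\times$ in $\oY_c\times P(\mathbf b)$ is thus finite and birational over $\oY_c$. This gives a morphism $\oY_c\to P(\mathbf b)$.

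Let $\va\in\Pi_c$ be general. Every arc has an $\va$-stable plane limit. This limit is klt for $\va$, so it is a stable pair for $(1+\epsilon)\va$. One $\epsilon$ works for all limits, because Lemma \ref{lem:newton} involves finitely many inequalities in total. Thus $P((1+\epsilon)\va)$ is the normalization of $M(\va)$. The reduction morphisms now give a morphism $\oY_c\to\prod M(\va)$. It is injective on $Y_\times$, since the labeled bitangents determine the marking up to $\iota$.

We show that its fibers are finite. Consider all arcs with a given limit in $\prod M(\va)$. By Proposition \ref{prop:sub}(2), their plane limits of general type lie in finitely many $\mathrm{PGL}_3$-orbits. By Theorem \ref{thm:components}, there are finitely many possibilities for a normalized component of $\cS_{c,0}$ with its different. The number of components is bounded, since their volumes have a fixed sum.

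A stable pair is determined by its normalization together with a gluing involution of the normalized conductor that preserves the different \cite[Theorem 5.13]{Kol13}. The conductor with its different has ample log canonical class, so there are finitely many such involutions. There are also finitely many ways to mark the boundary. Hence the morphism is finite and birational onto its image, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
The morphism exists because $\Pi_c\subset\Pi_{c'}$. Consider the arcs with a given limit in $\oY_c$. Let $\xi$ be the $\va$-stable limit of one of them, where $\va\in\Pi_{c'}$ is general. Then $\tau(\xi)<c'$.

Suppose that $\tau(\xi)<c$. Apply Proposition \ref{prop:sub}(1) to a weight slightly less than $c$, to obtain a vector $\va'$. For small $\epsilon$, the vector $(1-\epsilon)\va'+\epsilon\va$ lies in $\Pi_c$ and gives a klt pair. So $\xi$ lies in one of the finitely many orbits recorded by the given point of $\oY_c$.

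It follows that $\oY_{c'}\to\oY_c$ is finite, and hence an isomorphism, whenever the points of $\cH$ with $\tau\in[c,c')$ form finitely many orbits. By Table \ref{tab:tau}, $\tau=\frac23$ occurs only for $z^4$ with three affine limit lines, and these form finitely many orbits. The value $\tau=\frac34$ occurs only for $E_6$ quartics. Each of these is equivalent to $y^3z+x^4$ or to $y^3z+x^4+x^2y^2$, and each of these two forms is a square on exactly two lines. This proves the first assertion.

For the second assertion, note that on a smooth $S$ the only singularities of $B$ other than nodes are tacnodes, ordinary triple points, and ordinary quadruple points (see Lemma \ref{lem:quadruple}). So $Y(E_7)\to\oY_c$ is a morphism for $c\le\frac12$. We show that it is not a morphism for $c>\frac12$.

Let $y_0\in Y(E_7)$ be a marked Fermat quartic, with four concurrent bitangents $L_1,\dots,L_4$. Whenever four bitangents are concurrent, they lift to four lines that meet pairwise. The sum of these lines lies in $|-2K_S|$, so the equation of the quartic has the form $q^2+L_1L_2L_3L_4$. In suitable coordinates it is $(z^2+q_2(x,y))^2+h_4(x,y)$. Such quartics have at most four moduli, whereas $\dim Y(E_7)=6$. The concurrence of three lines is a single equation. So for any three of $L_1,\dots,L_4$, there is a curve through $y_0$ on which these three remain concurrent but, generically, all four are not.

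Choose a general $\va\in\Pi_c$ with $a_1,\dots,a_4$ slightly greater than $\frac12$, with $a_0$ close to $\frac14$, and with the other entries small. The generic points of our four curves are $\va$-stable. Suppose that $Y(E_7)\dashrightarrow M(\va)$ were defined at $y_0$. Its value would be an $\va$-stable configuration in which any three of $L_1,\dots,L_4$ have a common point. Stability forces these four lines to be distinct. So all four pass through one point, where their total weight exceeds $2$. This contradicts stability.
\end{proof}

\appendix
\section{Weighted stable marked del Pezzo surfaces of degree 1}\label{sec:deg1}

A del Pezzo surface $S$ of degree $1$ is a double cover of a quadric cone $V\subset\bP^3$, branched over the vertex and a sextic curve $C$. Its $240$ lines lie over $120$ plane sections $T_i$. So $K_S+cB$ is the pullback of $K_V+D_c$, where $D_c=\frac12C+c\sum T_i$. We define \emph{cone models} $V\times T$, general type, and log canonical models as in Section \ref{sec:stable}, with $V$ in place of $\bP^2$.

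\begin{theorem}
Let $\frac1{240}<c\le1$. Consider a family over $T\setminus0$ of marked del Pezzo surfaces of degree $1$ for which $(S,cB)$ is lc. Let $\cX$ be the quotient of its stable model by the Bertini involution. The components of $\cX_0$ are exactly the valuations of those cone models whose limit divisor $D_0$ is of general type. The normalization of such a component, with its different, is the log canonical model of $(V,D_0)$.
\end{theorem}

\begin{proof}
The proofs of Lemma \ref{lem:extend} and Theorem \ref{thm:components} apply without change to $V\times T$, so it suffices to adapt Lemma \ref{lem:retract}. Let $\nu$ be a component of $\cX_0$. It defines a lattice in the rank $4$ space of linear forms, and hence a model $\bP^3\times T$ in which the center $Z$ of $\nu$ lies in no plane. The limit of $V$ is a quadric of rank at most $3$. It contains the irreducible variety $Z$, so its rank is exactly $3$. After a base change, the closure of $V$ is therefore a cone model.

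If $Z$ is not the whole special fiber, then it is a curve of degree at least $3$. It lies in no limit of a $T_i$, and its multiplicity in the limit of $C$ is at most $2$. So its coefficient in $D_0$ is at most $1$. As in Lemma \ref{lem:retract}, the function field of the component $\nu$ is then contained in $\bC(Z)$, which is impossible.
\end{proof}

\end{document}
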